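\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}

\title[Invasions, Extinctions and Folds]{Relaxation Oscillations through Invasions, Extinctions and Folds in Multi-Dimensional Slow-Fast Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For slow-fast systems of any dimension with several invariant hypersurfaces, we give a criterion for the existence and stability of relaxation oscillations near a singular closed orbit. The slow segments lie on critical manifolds in arbitrary intersections of the hypersurfaces. Each may end by a delayed loss of stability, at a transcritical point or at a fold, and a jump may change any number of variables. The criterion of Hsu and Ruan is the case in which the slow segments lie over the vertices of a box and the jumps follow its edges. We prove that the return map converges in every $C^r$ norm, with the sharp rate, and that it is $C^\infty$ up to $\e=0$ when only delays occur. The criterion extends to non-diagonal fast linearizations with a simple real leading eigenvalue. It is false for complex or double leading eigenvalues.
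\end{abstract}

\maketitle

\section{Introduction}

This paper concerns periodic solutions of
\begin{equation}\label{sys}
\dot p=\e f(p,z,\e)+h(p,z,\e),\qquad \dot z=g(p,z,\e),
\end{equation}
where $(p,z)\in\R^n\times\R^m$, the right-hand sides are smooth, and $\e>0$ is small. Setting $\e=0$ gives the limiting fast system. On its manifolds of equilibria, limiting slow systems govern the motion in the time $\tau=\e t$. A singular closed orbit is a loop
\begin{equation}\label{loop}
\Gamma=\gamma_1\cup\sigma_1\cup\dots\cup\gamma_N\cup\sigma_N
\end{equation}
of fast trajectories $\gamma_i$ and slow trajectories $\sigma_i$. It \emph{admits a relaxation oscillation} if \eqref{sys} has periodic orbits $\Gamma_\e$ for all small $\e>0$ and $\Gamma_\e\to\Gamma$ in the Hausdorff distance. If $\sigma_i$ lies in an invariant set that loses stability, nearby trajectories leave only after a delay, which is measured by the entry-exit function \cite{Ben}.

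Hsu and Ruan \cite[Theorem~2.5]{HR} treated such loops in all dimensions. They record exponentially small variables by their rescaled logarithms and construct a singular return map $P$. They show that $\Gamma$ admits a relaxation oscillation if $1$ is not an eigenvalue of $DP$. Their hypotheses prescribe the geometry: $z$ ranges over a box with invariant faces on which $h$ vanishes, each $\sigma_i$ lies over a vertex, and each $\gamma_i$ runs along an edge.

Many ecological models have invariant faces but lack this geometry. An example is a slow predator feeding on $m$ fast prey:
\begin{equation}\label{prey}
\dot p=\e p\Big(\frac{Z}{1+Z}-d\Big),\qquad
\dot z_j=z_j\Big(\alpha_j-z_j-\frac{p}{1+Z}\Big),\qquad Z=\sum_{j=1}^m z_j .
\end{equation}
Here the prey rest at equilibria that move with $p$. They can collapse all together at a fold and return one at a time. In other models a species fades out gradually, or the rare variables are coupled linearly and no coordinate hyperplane is invariant.

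We prove a criterion that covers these situations.
\begin{enumerate}
\item The box, the vertices and the edges are not needed. Slow segments may lie on critical manifolds that attract within an arbitrary face, and may end at an invasion, an extinction or a fold. The eigenvalue condition can be weakened to a nonzero fixed point index (Theorem~\ref{thmB}).
\item The return map converges in every $C^r$ norm. The rate is $\e^{2/3}$, $\e\ln(1/\e)$ or $\e$, according to the events that occur. With invasions only, which includes the setting of \cite{HR}, the map is $C^\infty$ in $\e$ up to $\e=0$ (Theorem~\ref{thmA}). The estimate in \cite{HR} is $O(\e)$ in $C^1$.
\item If $g$ and $h$ vanish on level sets $z=z_i$, no invariant hypersurface is needed, provided the leading eigenvalue of $D_zg$ is real and simple (Theorem~\ref{thmC}). Neither condition on the eigenvalue can be dropped (Section~\ref{secfail}).
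\end{enumerate}

For one fast variable, smoothness of the entry-exit map was studied by De Maesschalck \cite{DM} and De Maesschalck and Schecter \cite{DMS}. Planar criteria for cycles appear in Ai and Sadhu \cite{AS} and Lu \cite{Lu}. Passages through folds and transcritical points are classical; see Mishchenko and Rozov \cite{MR}, Krupa and Szmolyan \cite{KS1,KS2}, and Szmolyan and Wechselberger \cite{SW}. Liu, Xiao and Yi \cite{LXY} combined a fold with a delay in a model with one fast variable. For seasonal food webs, the limiting sequence of invasions and extinctions was described formally by Klausmeier \cite{Kl}.

For coupled fast variables, Kaklamanos et al.\ \cite{KKPS} locate the exit point when two eigenvalues cross, and Borsotti \cite{Bo} does so for linear equations with Jordan blocks. The closest recent work is that of Beldiman and Halanay \cite{BH} on mass-action networks. They locate the exit from a face on which the linearization is Metzler. For one slow variable they obtain cycles made of a fold and one passage along the face. There the fold fixes the entry point, so an $O(1/\e)$ bound on the derivative of the passage is enough. With several slow variables, or without a fold, a stability criterion needs convergence of the derivatives, and this is what we prove.

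The logarithmic variables come from Hsu \cite{Hsu} and \cite{HR}, and the polar coordinates in Section~\ref{secblow} follow \cite{KKPS}. Lemma~\ref{leminv} is an exchange lemma in the tradition of \cite{Jo,Liu,Sch}. We do not treat simultaneous or tangential invasions, Hopf points, or jumps to attractors other than equilibria. We also do not recover the results of \cite{BH} on reducible linearizations.

Section~\ref{secmain} states the theorems, Section~\ref{secproof} proves them, and Section~\ref{secex} contains examples.

\section{Main Theorems}\label{secmain}

\subsection{The Assumptions}
We write \eqref{sys} as $\dot x=X_\e(x)$, with flow $\phi_\e^t$, and let $x$ range over any smooth manifold $\Omega$. The field is $C^\infty$ in $(x,\e)$ for small $|\e|$. The index $i$ is taken modulo $N$.

\begin{assumption}\label{A1}
There are smooth functions $y_j(x)$ and $G_j(x,\e)$, $1\le j\le k$, with $k\ge0$, such that
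\[
\dot y_j=y_j\,G_j(x,\e).
\]
At each point, the differentials of those $y_j$ that vanish there are linearly independent.
\end{assumption}

For $D\subset\{1,\dots,k\}$, the \emph{face} $F_D=\{y_j=0\text{ for }j\in D\}$ is an invariant manifold. Let $F_D^+$ be the part of it where $y_j>0$ for all $j\notin D$. We seek periodic orbits in $F_\emptyset^+$.

Let $Y_\e$ be a family of vector fields. A manifold $S$ of equilibria of $Y_0$ is \emph{normally attracting} if, along $S$, exactly $\dim S$ eigenvalues of $DY_0$ vanish and the others have negative real part. The \emph{reduced field} on $S$ is the projection of $\partial_\e Y_\e|_{\e=0}$ to $TS$ along the stable subspace.

\begin{assumption}\label{A2}
For each $i$ there are a set $D_i$ and a manifold $M_i\subset F_{D_i}^+$ of equilibria that is normally attracting for the restriction of $X_0$ to $F_{D_i}$. With $f_i$ its reduced field, the system
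\begin{equation}\label{slow}
x'=f_i(x),\qquad (\zeta^{(j)})'=-G_j(x,0)\quad(j\in D_i)
\end{equation}
has a solution $\widehat\sigma_i(\tau)=(\sigma_i(\tau),\zeta_i(\tau))$, $0<\tau<\tau_i$, in $\widehat M_i=M_i\times(0,\infty)^{D_i}$. This solution extends continuously to $[0,\tau_i]$, and $A_i:=\sigma_i(0)\in M_i$. We put $B_i=\sigma_i(\tau_i)$.
\end{assumption}

The variable $\zeta^{(j)}$ stands for $-\e\ln y_j$. There is no sign condition on the $G_j$ in the interior of the segment.

To describe the ends of the segments, call $B_i$ a \emph{simple degenerate point} if the following holds. Near $B_i$, in suitable coordinates, the restriction of the system to $F_{D_i}$ reads
\begin{equation}\label{std}
\dot u=\e U(u,w,\e),\qquad \dot w=W(u,w,\e),\qquad \dim u=\dim M_i .
\end{equation}
Moreover, at $B_i$ and $\e=0$, the matrix $D_wW$ has a simple eigenvalue $0$, and its other eigenvalues have negative real part. Form \eqref{std} is automatic if $h=0$, the $y_j$ depend only on $z$, and $\dim M_i=n$.

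\begin{assumption}\label{A3}
Each segment ends in one of three ways. Derivatives are taken at $B_i$ and $\e=0$.

(I) \emph{Invasion.} We have $B_i\in M_i$ and $\zeta_i^{(a)}(\tau_i)=0$ for exactly one $a\in D_i$, and $G_a(B_i,0)>0$. Put $K_i=D_i\setminus\{a\}$. Let $\gamma_{i+1}$ be the branch in $y_a>0$ of the one-dimensional unstable manifold of $B_i$ in $F_{K_i}$.

(F) \emph{Fold.} All $\zeta_i^{(j)}(\tau_i)$ are positive, and $B_i\in F_{D_i}^+$ is a simple degenerate point. For left and right null vectors $\ell,e$ of $D_wW$ with $\ell e=1$,
\[
\ell\,D_w^2W(e,e)>0,\qquad \ell\,(D_uW)\,U>0 .
\]
Put $K_i=D_i$. Let $\gamma_{i+1}$ be the unique nonconstant orbit of $X_0$ in $F_{D_i}$ that tends to $B_i$ as $t\to-\infty$.

(E) \emph{Extinction.} All $\zeta_i^{(j)}(\tau_i)$ are positive, and $B_i\in F^+_{D_i\cup\{a\}}$, for some $a\notin D_i$, is a simple degenerate point. We have $G_a(B_i,0)=0$, $w=(y_a,\tilde w)$ and $W=(y_aG_a,\widetilde W)$. The restriction $\bar G(u,y_a)$ of $G_a$ to $\{\widetilde W=0,\ \e=0\}$ satisfies
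\[
\partial_{y_a}\bar G<0,\qquad (D_u\bar G)\,U<0 .
\]
Put $K_i=D_i$. There is no jump: $\gamma_{i+1}=\{B_i\}$, $A_{i+1}=B_i$, $D_{i+1}=D_i\cup\{a\}$, and $M_{i+1}=\{y_a=0,\ \widetilde W=0\}$ near $B_i$.
\end{assumption}

\begin{assumption}\label{A4}
In cases (I) and (F), the orbit $\gamma_{i+1}$ tends to $A_{i+1}$ as $t\to\infty$, and $G_j(A_{i+1},0)<0$ for $j\in D_{i+1}\setminus K_i$. In all three cases,
\[
\zeta_{i+1}^{(j)}(0)=\begin{cases}\zeta_i^{(j)}(\tau_i),& j\in K_i,\\ 0,& j\in D_{i+1}\setminus K_i.\end{cases}
\]
\end{assumption}

The set $D_{i+1}\setminus K_i$ of variables lost in a jump may have any size, including zero. The dimensions of the $M_i$ need not agree.

\subsection{Convergence of the Flow}
Fix $\xi_*=\widehat\sigma_1(\tau_*)$ with $0<\tau_*<\tau_1$, and put $T=\sum_i\tau_i$. The conditions above are open. Hence the same rules define a singular trajectory through each $\xi\in\widehat M_1$ near $\xi_*$, with the same sequence of faces and events; jumps take no slow time. Let $\Theta(\xi,\tau)\in\widehat M_1$ be its position at a slow time $\tau$ near $T$. Then $\Theta(\xi_*,T)=\xi_*$.

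For each $D$, choose a tubular retraction $x\mapsto\bar x$ onto $F_D$, so that $\bar x$ and $(y_j)_{j\in D}$ are coordinates near $F_D$. Define the \emph{logarithmic chart}
\[
\kappa^D_\e(x)=(\bar x,\zeta),\qquad \zeta^{(j)}=-\e\ln y_j(x)\quad(j\in D).
\]
For $\xi=(\bar x,\zeta)$ near $\xi_*$ in $F_{D_1}\times(0,\infty)^{D_1}$, put $\varpi(\xi)=(\lim_{t\to\infty}\phi_0^t(\bar x),\zeta)\in\widehat M_1$ and
\[
\Theta_\e(\xi,\tau)=\kappa_\e^{D_1}\circ\phi_\e^{\tau/\e}\circ(\kappa_\e^{D_1})^{-1}(\xi),\qquad
\Theta_0(\xi,\tau)=\Theta(\varpi(\xi),\tau).
\]
Finally, let
\[
\rho(\e)=\begin{cases}
\e^{2/3}&\text{if some segment ends at a fold},\\
\e\ln(1/\e)&\text{if there is an extinction but no fold},\\
\e&\text{if all segments end at invasions}.
\end{cases}
\]

\begin{theorem}\label{thmA}
Under Assumptions \ref{A1}--\ref{A4}, there is a neighborhood $\mathcal U$ of $(\xi_*,T)$ on which $\Theta_\e$ is defined and smooth for all small $\e\ge0$, and
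\[
\|\Theta_\e-\Theta_0\|_{C^r(\mathcal U)}=O(\rho(\e))\qquad\text{for every }r .
\]
If all segments end at invasions, then $\Theta_\e(\xi,\tau)$ is $C^\infty$ in $(\xi,\tau,\e)$ up to $\e=0$. In all cases, the corresponding piece of trajectory in $\Omega$ tends to $\Gamma$ as $(\xi,\tau,\e)\to(\xi_*,T,0)$.
\end{theorem}

\subsection{The Criterion}
The solution $\widehat\sigma_1$ is not constant, since its endpoint lies outside $\widehat M_1$. Choose a hypersurface $\Sigma\subset\widehat M_1$ through $\xi_*$ transversal to it. Let $P:\Sigma\to\Sigma$ be the return map defined near $\xi_*$ by $\Theta$. Up to conjugacy, $P$ does not depend on $\Sigma$.

\begin{theorem}\label{thmB}
Let Assumptions \ref{A1}--\ref{A4} hold.
\begin{enumerate}
\item[(a)] If $\xi_*$ is an isolated fixed point of $P$ with nonzero index, then $\Gamma$ admits a relaxation oscillation $\Gamma_\e\subset F_\emptyset^+$. Its period is $T_\e/\e$, where $T_\e\to T$.
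\item[(b)] Suppose $\det(DP(\xi_*)-\mathrm I)\ne0$, which we regard as true if $\Sigma$ is a point. Then $\Gamma_\e$ is the only periodic orbit that meets a fixed small neighborhood of $\xi_*$ in the chart and has a period $T'/\e$ with $T'$ near $T$. It passes through a point $\xi_\e=\xi_*+O(\rho)$ of the chart, and $T_\e=T+O(\rho)$.

Of its nontrivial Floquet multipliers, $\dim\Sigma$ tend to the eigenvalues of $DP(\xi_*)$ and the others tend to $0$. In particular, for small $\e$, the orbit is orbitally asymptotically stable if the spectral radius of $DP(\xi_*)$ is less than $1$, and unstable if it exceeds $1$.
\item[(c)] If, in (b), all segments end at invasions, then $\xi_\e$ and $T_\e$ are $C^\infty$ functions of $\e$ up to $\e=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the setting of \cite{HR}, let the $y_j$ be the distances to the finite faces of the box. Then $F_{D_i}=M_i=\{z=z_i\}$, and on this set the $G_j$, $j\in D_i$, are the diagonal entries of $D_zg$. Every segment ends at an invasion, and each jump loses exactly one variable. The map $\widetilde P$ of \cite{HR} is the return map to the section where $\widehat\sigma_1$ begins, so it is conjugate to $P$. Thus the criteria of \cite{HR} are cases of (b), and (c) applies to them.
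\end{remark}

\subsection{Systems without Invariant Hypersurfaces}
We now drop Assumptions \ref{A1}--\ref{A4}. Suppose only that $g$ and $h$ in \eqref{sys} vanish on the sets $\{z=z_i\}$ for all small $\e$. Let $\sigma_i(\tau)=(p_i(\tau),z_i)$, $0\le\tau\le\tau_i$, solve $p'=f(p,z_i,0)$ and join $(A_i,z_i)$ to $(B_i,z_i)$. Let $\gamma_{i+1}$ be a heteroclinic orbit of the limiting fast system from $(B_i,z_i)$ to $(A_{i+1},z_{i+1})$.

\begin{assumption}\label{A5}
For each $i$ the following hold.
\begin{enumerate}
\item[(i)] Along $\sigma_i$, the matrix $L_i(p)=D_zg(p,z_i,0)$ has a simple real eigenvalue $\lambda_i(p)$ that exceeds the real parts of its other eigenvalues. Let $e_i(\tau)$ be a continuous unit eigenvector for it.
\item[(ii)] We have $\lambda_i(A_i)<0<\lambda_i(B_i)$. The integral $\int_0^s\lambda_i(p_i(\tau))\,d\tau$ is negative for $0<s<\tau_i$ and zero for $s=\tau_i$.
\item[(iii)] The direction $(z-z_i)/|z-z_i|$ tends to $e_i(0)$ along $\gamma_i$ as $t\to\infty$, and to $e_i(\tau_i)$ along $\gamma_{i+1}$ as $t\to-\infty$.
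\end{enumerate}
\end{assumption}

No positivity is assumed, and other eigenvalues may be unstable at $B_i$. For $p$ near $A_i$, let $Q_i(p)$ be the point near $B_i$ on the slow trajectory from $p$ at which the integral of $\lambda_i$ returns to zero. For $p$ near $B_i$, follow the branch near $\gamma_{i+1}$ of the strong unstable manifold of $(p,z_i)$, and call its limit $(\pi_{i+1}(p),z_{i+1})$. Put
\[
P=\pi_1\circ Q_N\circ\dots\circ\pi_2\circ Q_1 .
\]

\begin{theorem}\label{thmC}
Let Assumption \ref{A5} hold. If $A_1$ is an isolated fixed point of $P$ with nonzero index, then $\Gamma$ admits a relaxation oscillation. If $\det(DP(A_1)-\mathrm I_n)\ne0$, then conclusions (b) and (c) of Theorem \ref{thmB} hold, in a logarithmic chart for $|z-z_1|$. In particular, $n$ Floquet multipliers tend to the eigenvalues of $DP(A_1)$, and $m-1$ tend to $0$.
\end{theorem}

\section{Proofs of the Criteria}\label{secproof}

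\subsection{Charts and Conventions}
Let $\mathcal E(\zeta,\e)=e^{-\zeta/\e}$ for $\e>0$, and $\mathcal E=0$ for $\e\le0$. This function is $C^\infty$ on $(0,\infty)\times\R$ and flat at $\e=0$. In the chart $\kappa^D_\e$, the system takes the form
\[
\dot{\bar x}=\bar X(\bar x,y_D,\e),\qquad \dot\zeta^{(j)}=-\e G_j(\bar x,y_D,\e),\qquad y_j=\mathcal E(\zeta^{(j)},\e)\quad(j\in D).
\]
We call this the \emph{$D$-system}. It is smooth across $\e=0$. Up to flat terms, it is the restriction of $X_\e$ to $F_D$ with the slow variables $\zeta$ appended.

We always append a clock $\dot\tau=\e$. When needed, we also append $\zeta^{(j)}=-\e\ln y_j$ for some $j\notin D$, with $\dot\zeta^{(j)}=-\e G_j$. Appending slow variables does not affect normal attraction or the conditions in Assumption~\ref{A3}. Since $\mathcal E$ is smooth, changes between logarithmic charts are smooth up to $\e=0$ wherever the relevant $\zeta^{(j)}$ are known and positive.

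Fix $r\ge1$. Invariant manifolds and fibers can be chosen with any finite smoothness, on neighborhoods that depend on it. In this section, \emph{smooth} means of class $C^{r'}$ with $r'$ as large as required. A family of maps $\Pi_\e$, defined near a point, is \emph{regular} if $\Pi_0$ is smooth and $\|\Pi_\e-\Pi_0\|_{C^r}=O(\rho)$. Families smooth up to $\e=0$ are regular. Both classes are preserved by composition and by solving nondegenerate implicit equations.

We write $\partial^l$ for any derivative of order $l$ with respect to the initial data, and $|\psi|_r=\sum_{l\le r}|\partial^l\psi|$. The notation $a\asymp b$ means that $a/b$ lies between positive constants independent of $\e$. We use the following consequence of Gronwall's inequality, applied to the successive variational equations. If a regular differential equation on a bounded interval is perturbed by a term $R$ with $\int|R|_r=O(\rho)$, and its initial data by $O(\rho)$ in $C^r$, then its solutions change by $O(\rho)$ in $C^r$.

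\subsection{Attracting Segments}
We use the reduction theorem (see \cite{Fe} and \cite[Chapter~5]{SSTC}) in the following form. Let $Y_\e$ be a smooth family with $Y_0(0)=0$. Suppose each eigenvalue of $DY_0(0)$ is zero or has negative real part. Then there are local coordinates $(c,v)$, smooth jointly with $\e$, in which
\begin{equation}\label{red}
\dot c=Y^c(c,\e),\qquad \dot v=H(c,v,\e)\,v .
\end{equation}
Here $D_cY^c(0,0)$ is nilpotent and $H(0,0,0)$ is Hurwitz. The set $\{v=0\}$ is a center manifold, and the sets $c=\mathrm{const}$ are its stable fibers.

\begin{lemma}\label{lemv}
There is $\beta>0$ with the following property. While a solution of \eqref{red} stays in a sufficiently small neighborhood of $0$, the function $v(t)$ and its derivatives in $(c(0),v(0),\e,t)$, up to a prescribed order, are $O(e^{-\beta t})$.
\end{lemma}

\begin{proof}
Count $\e$ among the components of $c$. Choose an inner product in which the quadratic forms of $H$ and $D_v(Hv)$ are at most $-2\beta|\cdot|^2$ near $0$. By nilpotency, for any $\beta_1>0$ we can choose a norm and a neighborhood in which $\|DY^c\|<\beta_1$. Induction on $l$ then gives $\partial^lc=O(e^{l\beta_1t})$.

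The function $\partial^lv$ solves a linear equation with matrix $D_v(Hv)$. Each forcing term has $v$ or a lower derivative of $v$ as a factor. Hence, by induction, $\partial^lv=O(e^{(l\beta_1-2\beta)t})$. Take $\beta_1$ small, and read the $t$-derivatives from \eqref{red}.
\end{proof}

Consequently, after a time $\tau/\e$ with $\tau$ bounded away from $0$, the component $v$ is exponentially small together with its derivatives. The same holds when $\tau$ is a $C^r$-bounded function of the initial data.

\begin{lemma}\label{lematt}
Let $S$ be normally attracting for $Y_0$, with reduced flow $\Phi$. For $x$ in its basin, let $\varpi(x)\in S$ be the limit of the $Y_0$-orbit of $x$. Suppose $\Phi(\tau,\varpi(x_0))$ is defined in $S$ for $0\le\tau\le\tau_0$, where $\tau_0>0$. Then the time-$\tau/\e$ map of $Y_\e$ is smooth in $(x,\tau,\e)$ up to $\e=0$ near $(x_0,\tau_0,0)$. Its value at $\e=0$ is $\Phi(\tau,\varpi(x))$, and the trajectory tends to the union of the fast and slow trajectories.
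\end{lemma}

\begin{proof}
Use \eqref{red} near a point of $S$. Equilibria have $v=0$, so by dimension $S=\{v=0\}$ at $\e=0$. Thus $Y^c=\e U(c,\e)$, where $U(\cdot,0)$ is the reduced field. So $c(\tau/\e)$ solves the regular equation $c'=U(c,\e)$, and Lemma~\ref{lemv} disposes of $v$. This proves the claim for $x$ near the point and for short slow times.

In general, first flow for a fixed time $t_0$, which replaces $\tau$ by $\tau-\e t_0$. Then cover the slow trajectory by finitely many such neighborhoods and compose.
\end{proof}

\subsection{Invasions}

\begin{lemma}\label{leminv}
Consider $\dot w=Y(w,y,\e)$, $\dot y=yG(w,y,\e)$, with $y\in\R$. Let $S$ be normally attracting for $Y(\cdot,0,0)$, and let $b\in S$ satisfy $G(b,0,0)>0$. Fix a small $\delta>0$. For $w_0$ near $b$ and small $\zeta>0$, the solution starting at $(w_0,e^{-\zeta/\e})$ stays near $(b,0)$ until it reaches $y=\delta$.

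The point of arrival is smooth in $(w_0,\zeta,\e)$ up to $\e=0$. At $\e=0$ it is found by following the reduced flow from $\varpi(w_0)$, with $\zeta'=-G$, until $\zeta=0$, and then following the unstable manifold.
\end{lemma}

\begin{proof}
Divide the field by $G$. Then $\dot y=y$, and the reduced field is divided by $G$. Write $w=(u,v)$, where $v$ runs along the stable subspace at $b$. A center-unstable manifold of the system extended by $\dot\e=0$ is a graph $v=\psi(u,y,\e)$; see \cite{Fe}. Replace $v$ by $v-\psi$. Now $\{y=0\}$ and $\{v=0\}$ are invariant, and on their intersection $\dot u=\e U(u,\e)$.

Apply the reduction theorem in $\{y=0\}$, and backward in time in $\{v=0\}$. It gives projections $u^s(u,v,\e)$ and $u^u(u,y,\e)$ onto the intersection, along the stable and unstable fibers, and they commute with the flow. Replace $u$ by $u^s+u^u-u$. Then $\dot u-\e U$ vanishes on both invariant sets, and we obtain Fenichel's normal form \cite{Jo} with $y$ unchanged:
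\[
\dot u=\e U(u,\e)+y\,J(u,v,y,\e)\,v,\qquad \dot v=H(u,v,y,\e)\,v,\qquad \dot y=y .
\]
The transit time is $t_1=\zeta/\e+\ln\delta$, and $y(t)=\delta e^{t-t_1}$. Choose $\beta\le1$ as in the proof of Lemma~\ref{lemv}. Then $|v(t)|\le|v(0)|e^{-2\beta t}$, and $u$ moves by $O(\zeta+\delta)$. So the solution stays in the coordinate neighborhood.

Regard $(u(0),v(0),\e,t_1)$ as independent parameters, with $\e t_1$ small, and let $\partial^l$ refer to all of them. The quantity $\chi=|\partial^lu|+e^{\beta t}|\partial^lv|$ satisfies
\[
\dot\chi\le C(\e+y+e^{-\beta t})\chi+|R_1|+e^{\beta t}|R_2| .
\]
Here $R_1$ and $R_2$ are polynomials in lower derivatives with bounded coefficients, and each term of $R_2$ contains $v$ or a lower derivative of $v$. The coefficient of $\chi$ has bounded integral over $[0,t_1]$. By induction on $l$, the quantity $\chi$ is bounded by a constant times a power of $t_1$.

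Since $ye^{-\beta t}\le e^{-\beta t_1}$, the term $yJv$ and its derivatives are $O(e^{-\beta t_1/2})$. Let $\bar u(\tau)$ solve $\bar u'=U(\bar u,\e)$ with $\bar u(0)=u(0)$. By Gronwall's inequality and induction, $u(t)-\bar u(\e t)$ and its derivatives, including those in $t$, are $O(e^{-\beta t_1/3})$. Substituting $t=t_1=\zeta/\e+\ln\delta$ costs only powers of $1/\e$. Hence the point of arrival is
\[
(u,v,y)=\big(\bar u(\zeta+\e\ln\delta),0,\delta\big)
\]
up to a term that is exponentially small with its derivatives. The data $u(0)$ and $v(0)$ are smooth in $(w_0,\zeta,\e)$, because $\mathcal E$ is. Finally, at $\e=0$ the lines $\{u=\mathrm{const},\ v=0\}$ are the unstable manifolds of the points of $S$.
\end{proof}

\subsection{Extinctions}
In case (E), consider the $D_i$-system with $\zeta^{(a)}$ appended, and let $u$ include all the slow variables. Use $y=y_a$ itself as a coordinate, so that $\{y=0\}$ is exactly invariant.

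At $B_i$ the row of the linearization belonging to $y$ vanishes. Hence $D_{\tilde w}\widetilde W$ is Hurwitz, and the center manifold is a graph over $(u,y,\e)$. At $\e=0$ it is tangent to $\{\widetilde W=0\}$ at $B_i$. On it $\dot u=\e U$ and $\dot y=yG^c$, where $G^c$ and $\bar G$ have the same first derivatives in $(u,y)$ at $B_i$.

By (E) we can write $G^c=-(s+y)b_0$, where $b_0>0$, $s=s(u,\e)$ and $(D_us)U>0$. Take $s$ as the independent variable, and let $q$ denote the remaining slow coordinates, centered at $B_i$. We get
\begin{equation}\label{ext}
q'=\Psi(s,q,y,\e),\qquad \e y'=-y(s+y)\,b(s,q,y,\e),\qquad b>0 .
\end{equation}
The singular trajectory has $y=y_0(s):=\max(-s,0)$ and $q_0'=\Psi(s,q_0,y_0(s),0)$.

\begin{lemma}\label{lemext}
Fix a small $\delta>0$. Solutions of \eqref{ext} with $q(-\delta)$ small and $|y(-\delta)-\delta|\le\delta/2$ exist on $[-\delta,\delta]$. If $q_0(-\delta)=q(-\delta)$, then
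\[
|q(\delta)-q_0(\delta)|_r+|y(\delta)|_r=O(\e\ln(1/\e)).
\]
\end{lemma}

\begin{proof}
Solutions cannot leave the region $y>0$, $-s/2\le y\le3\delta/2$, and $q$ moves by $O(\delta)$. This gives existence, and also $|s+y|\le y$ for $s\le0$.

Regard $b$ as a known function of $s$. Then $\e(1/y)'=bs/y+b$ is linear in $1/y$, and variation of constants gives $y(0)\asymp\sqrt\e$. With $\eta=\ln y$ we have $\e\eta'=-(s+y)b$. Therefore
\begin{equation}\label{gauss}
y\le C\sqrt\e\,e^{-cs^2/\e}\qquad(s\ge0)
\end{equation}
for some $c>0$. Since $(s+y)'=1$ wherever $s+y=0$, the sign of $\eta'$ changes at most once, from $+$ to $-$. So the variation of $\eta$ on $[-\delta,0]$ is $O(\ln(1/\e))$, and
\begin{equation}\label{L1}
\int_{-\delta}^0|s+y|\,ds=O(\e\ln(1/\e)).
\end{equation}

Put $\mu(s)=1+\max(s,0)^2/\e$. By \eqref{gauss}, $y\mu^l=O(1)$ and $\int_0^\delta y\mu^l\,ds=O(\e)$ for every $l$. We prove by induction on $l\ge1$ that
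\begin{equation}\label{ind}
\partial^lq=O(1),\qquad \partial^l\eta=O(\mu),\qquad \int_{-\delta}^0y\,|\partial^l\eta|\,ds=O(\e\ln(1/\e)).
\end{equation}
Let $\chi(s)$ be $1$ plus the maximum of all $|\partial^lq|$ over $[-\delta,s]$. Derivatives of $(s+y)b$ in $q$ alone are $O(|s+y|)$, and those involving $\eta$ are $O(y)$. The induction hypothesis therefore gives
\begin{align*}
\e(\partial^l\eta)'&=-\tilde b\,y\,\partial^l\eta+O(|s+y|\chi)+O\Big(y\mu^l\sum_{1\le j<l}|\partial^j\eta|\Big),\\
(\partial^lq)'&=O(\chi+y|\partial^l\eta|),
\end{align*}
where $\tilde b=b+(s+y)b_y$ is bounded below by a positive constant.

For $s\le0$ the first equation reads $\e(\partial^l\eta)'=-\tilde by(\partial^l\eta+O(\chi))$, so $\partial^l\eta=O(\chi)$. For $s\ge0$ we drop the damping term and integrate, which gives $\partial^l\eta=O(\chi\mu)$. The second equation now yields $(\partial^lq)'=O(\chi)$, so $\chi$ is bounded. This proves the first two bounds in \eqref{ind}. For $s\le0$ it follows that
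\[
\e|\partial^l\eta|'+\tilde by|\partial^l\eta|\le C|s+y|+Cy\sum_{1\le j<l}|\partial^j\eta| .
\]
Integrating, and using \eqref{L1} and the induction hypothesis, proves the third bound.

For $l\ge1$, the derivative $\partial^ly$ is $y$ times a polynomial without constant term in the derivatives of $\eta$. Thus \eqref{gauss}--\eqref{ind} give $\int_{-\delta}^\delta|y-y_0|_r\,ds=O(\e\ln(1/\e))$, and $|y(\delta)|_r$ is exponentially small. Gronwall's inequality for the $q$-equation completes the proof.
\end{proof}

\subsection{Folds}
In case (F), again let $u$ include all the slow variables of the $D_i$-system, and put $y=\ell(w-w(B_i))$. The center manifold is a graph over $(u,y,\e)$, on which $\dot u=\e U$ and $\dot y=V(u,y,\e)$. By (F), at $B_i$ we have $V=V_y=0$, $V_{yy}>0$ and $V_uU>0$.

Translate $y$ by a function of $u$ so that $V_y(u,0,0)=0$. This changes $V$ only by $O(\e)$. Then $V_y=ya+\e a_1$ with $a>0$. Since $V_u\ne0$, we may replace one component of $u$ by $\omega=V$. Let $q$ denote the other components, centered at $B_i$. Then
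\[
\dot y=\omega,\qquad \dot\omega=ya\,\omega+\e b,\qquad \dot q=\e\Psi,
\]
where $b=V_uU+a_1\omega>0$, and $a,b,\Psi$ are smooth in $(y,q,\omega,\e)$. The manifold $M_i$ corresponds to $\{\omega=0,\ y<0\}$. Its reduced flow has $dy/d\tau=-b/(ya)$, and hence $dq/dy=-ya\Psi/b$.

By Lemma~\ref{lematt}, trajectories starting near $\widehat\sigma_i$ cross $y=-\delta$ at a point that is smooth in the initial data and $\e$. There $\omega=\e\,dy/d\tau=\e\omega_1$, where $\omega_1$ is smooth and equals $b/(a\delta)$ at $\e=0$. From there on we take $y$ as the independent variable:
\begin{equation}\label{fold}
\omega'=ya+\e b/\omega,\qquad q'=\e\Psi/\omega .
\end{equation}

\begin{lemma}\label{lemfold}
For small $\delta>0$ these solutions exist on $[-\delta,\delta]$. At $y=\delta$ they are $O(\e^{2/3})$-close in $C^r$ to the singular trajectory, which follows the reduced flow up to $y=0$ and then the fast orbit leaving the fold.
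\end{lemma}

\begin{proof}
Define the increasing function
\[
\bar\omega(y)=\frac{\e}{|y|+\e^{1/3}}\quad(y\le0),\qquad \bar\omega(y)=\e^{2/3}+y^2\quad(y\ge0).
\]
We first show that $\omega\asymp\bar\omega$. Let $a,b\in[1/C_0,C_0]$, and let $K$ be large in terms of $C_0$. At $y=-\delta$, the ratio $\omega/\bar\omega$ tends to $b/a$ as $\e\to0$. For $y\le0$ put $\theta_0=|y|+\e^{1/3}$, and note that $0<\bar\omega'\le\theta_0$.

On $\omega=\bar\omega/K$ we have $\omega'\ge(K/C_0-C_0)\theta_0>\bar\omega'/K$. On $\omega=K\bar\omega$ we have $\omega'\le-|y|/C_0+C_0\theta_0/K$. The last expression is negative if $|y|\ge\e^{1/3}$. Otherwise it is less than $K\e^{1/3}/4\le K\bar\omega'$. So $\bar\omega/K\le\omega\le K\bar\omega$ for $y\le0$.

For $y\ge0$, the inequality $\omega'\ge y/C_0$ gives the lower bound. Hence
\begin{equation}\label{time}
\int_0^\delta\frac{\e}{\omega}\,dy=O(\e^{2/3}),
\end{equation}
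and integrating \eqref{fold} gives the upper bound. The elapsed slow time $\int_{-\delta}^\delta(\e/\omega)\,dy$ is of order $\delta^2$. So the solution stays in the coordinate neighborhood.

Next we prove by induction on $l\ge1$ that
\begin{equation}\label{ind2}
\partial^lq=O(1),\qquad \partial^l\omega=O(\omega).
\end{equation}
Let $\chi(y)$ be $1$ plus the maximum of all $|\partial^lq|$ over $[-\delta,y]$. Put $\theta=\e(b-\omega b_\omega)/\omega^2\asymp\e/\omega^2$. The induction hypothesis gives
\begin{align*}
(\partial^l\omega)'&=(ya_\omega-\theta)\,\partial^l\omega+O\big((|y|+\e/\omega)\chi\big),\\
(\partial^lq)'&=O(\e/\omega)\,\big(\chi+|\partial^l\omega|/\omega\big).
\end{align*}
Since $ya_\omega$ is bounded and $\partial^l\omega(-\delta)=O(\e)$,
\[
|\partial^l\omega(y)|\le C\e+C\chi(y)\int_{-\delta}^ye^{-\int_s^y\theta}\Big(|s|+\frac{\e}{\omega(s)}\Big)ds .
\]
For $s\le y$ we have $\e/\omega(s)\le C\theta(s)\bar\omega(y)$, and the integral of $\theta(s)e^{-\int_s^y\theta}$ is at most $1$. The term $|s|$ is $O(\e/\omega)$ for $s\le0$. For $s\ge0$ it contributes at most $y^2$. Thus $\partial^l\omega=O(\chi\omega)$. It follows that $(\partial^lq)'=O(\chi\e/\omega)$, and Gronwall's inequality bounds $\chi$. This proves \eqref{ind2}.

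For $y\le0$ put $\tilde q=q-\omega\Psi/b$. By \eqref{fold},
\[
\tilde q'=-ya\Psi/b-\omega\,(\Psi/b)'=-ya\Psi/b+\omega S_1+\e S_2
\]
with smooth functions $S_1,S_2$. By \eqref{ind2}, $|\omega|_r=O(\e^{2/3})$ on this interval. So $\tilde q$ solves the reduced equation up to an error $O(\e^{2/3})$ in $C^r$, and $q-\tilde q$ is of the same order.

For $y\ge0$, \eqref{ind2} gives $|\e/\omega|_r=O(\e/\omega)$. By \eqref{time}, system \eqref{fold} is then a perturbation of $q'=0$, $\omega'=ya$ with integral size $O(\e^{2/3})$ in $C^r$. Also $|\omega(0)|_r=O(\e^{2/3})$. The solution of the unperturbed system with $\omega(0)=0$ is the fast orbit leaving the fold.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Choose an interior point on each $\widehat\sigma_i$. Consider the flow, for a prescribed slow time, from a neighborhood of one such point in the $D_i$-chart to a neighborhood of the next in the $D_{i+1}$-chart. We show that this family is regular, with the singular flow as its limit, and that it is smooth up to $\e=0$ in case (I). Composition then gives the estimates. By Lemma~\ref{lematt}, applied to the $D_i$- and $D_{i+1}$-systems, the two points may be moved as close as we wish to the end of $\widehat\sigma_i$ and to the beginning of $\widehat\sigma_{i+1}$.

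\emph{Leaving the segment.} In case (I), pass to the $K_i$-system. Apply Lemma~\ref{leminv} with $y=y_a$ and $\zeta=\zeta^{(a)}$, letting $w$ consist of all other variables, including the clock. In case (F), apply Lemmas~\ref{lematt} and~\ref{lemfold} to the component $c$ in \eqref{red}. The slow time of the passage is bounded below and $C^r$-bounded, so Lemma~\ref{lemv} disposes of $v$. In both cases we obtain a regular family of arrival points and clock readings near $\gamma_{i+1}$, in the $K_i$-chart.

\emph{Landing.} At these points $y_j>0$ for $j\notin K_i$. Append $\zeta^{(j)}=-\e\ln y_j$ for $j\in D_{i+1}\setminus K_i$; these initial values are regular and tend to $0$. At $A_{i+1}$, the linearization of $X_0$ on $F_{K_i}$ is block triangular. One diagonal block is the linearization on $F_{D_{i+1}}$. The other is diagonal, with entries $G_j(A_{i+1},0)<0$.

Hence, near $A_{i+1}$, the product of $M_{i+1}$ with the appended variables is normally attracting for the $K_i$-system. Its reduced flow is \eqref{slow}, because $F_{D_{i+1}}$ is invariant. Apply Lemma~\ref{lematt} for the positive slow time that remains on the clock. At the end all the new $\zeta^{(j)}$ are positive, so we may change to the $D_{i+1}$-chart. The limit obeys the rule in Assumption~\ref{A4}.

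\emph{Extinction.} In case (E), the appended variable $\zeta^{(a)}$ has limit $0$ along $\sigma_i$, where $G_a=0$. Lemma~\ref{lematt} takes us to the section $s=-\delta$. Lemmas~\ref{lemext} and~\ref{lemv} take us on to $s=\delta$. There the limit of $\zeta^{(a)}$ is positive, since $G_a<0$ on $\{y=0,\ s>0\}$. Change to the $D_{i+1}$-chart and apply Lemma~\ref{lematt} for the remaining time.

So far the neighborhood may depend on $r$. But we did not use that the singular trajectory is closed, and the other conditions are open. The argument therefore applies at each point of a fixed compact neighborhood of $(\xi_*,T)$. A finite covering gives the estimate there for every $r$. With invasions only, it shows that $\Theta_\e$ is $C^r$ up to $\e=0$ for every $r$.

Finally, the passages in Lemmas~\ref{leminv}--\ref{lemfold} can be confined to arbitrarily small neighborhoods of the $B_i$. The rest of the trajectory converges by Lemma~\ref{lematt}. This gives the convergence to $\Gamma$. \qed

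\subsection{Proof of Theorem \ref{thmB}}
Let $\widetilde\Sigma=\varpi^{-1}(\Sigma)$ near $\xi_*$. On it take coordinates $(u,v)$ with $u=\varpi(\xi)$ and $\Sigma=\{v=0\}$. The vector $\partial_\tau\Theta_0(\xi_*,T)$ is transversal to $\widetilde\Sigma$. By Theorem~\ref{thmA}, for $\xi\in\widetilde\Sigma$ near $\xi_*$ the condition $\Theta_\e(\xi,\tau)\in\widetilde\Sigma$ has a unique solution $\tau$ near $T$, and this solution is regular. We obtain a regular family of return maps $P_\e$ with
\[
P_0(u,v)=(P(u),0).
\]
A fixed point of $P_\e$ gives a periodic orbit in $F_\emptyset^+$. Conversely, an orbit as in (b) crosses $\widetilde\Sigma$ at a fixed point, by uniqueness of the return time. For $\e>0$ the chart is a diffeomorphism, and the flow is transversal to $\widetilde\Sigma$ at the fixed point. So the eigenvalues of $DP_\e$ there are the nontrivial Floquet multipliers.

The maps $P_0$ and $P$ have the same index at $\xi_*$. In (a), uniform convergence therefore gives a fixed point of $P_\e$ in any given ball about $\xi_*$, once $\e$ is small. Theorem~\ref{thmA} then gives $\Gamma_\e\to\Gamma$.

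In (b), $DP_0(\xi_*)-\mathrm I$ is invertible. By $C^1$ convergence there is a locally unique fixed point $\xi_\e=\xi_*+O(\rho)$, and $DP_\e(\xi_\e)\to DP_0(\xi_*)$. The eigenvalues of $DP_0(\xi_*)$ are those of $DP(\xi_*)$ together with zeros. Part (c) follows from the implicit function theorem in $(\xi,\e)$. \qed

\subsection{Proof of Theorem \ref{thmC}}\label{secblow}
Near each of the distinct points $z_i$, put $z=z_i+\varrho\theta$ with $|\theta|=1$. Then $g=\varrho\tilde g$ with $\tilde g$ smooth, and $\tilde g=L_i(p)\theta$ at $\varrho=\e=0$. The system becomes
\[
\dot p=\e f+h,\qquad \dot\varrho=\varrho\langle\theta,\tilde g\rangle,\qquad \dot\theta=\tilde g-\langle\theta,\tilde g\rangle\theta .
\]
Allowing small negative $\varrho$, we obtain a smooth family on a manifold $\Omega$ in which each $z_i$ has been replaced by a sphere. Assumption~\ref{A1} holds with $k=1$, for any $y_1$ that equals $\varrho$ near the spheres and is positive elsewhere.

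Put $D_i=\{1\}$. On $\varrho=0$ we have $h=0$. Let $M_i$ be the manifold there on which $\theta$ is the leading unit eigenvector of $L_i(p)$, continued from $e_i$. The eigenvalues of the $\theta$-equation along $M_i$ are $\lambda-\lambda_i$, where $\lambda$ runs over the other eigenvalues of $L_i$. By (i), $M_i$ is normally attracting in the face. On it, \eqref{slow} reads
\[
p'=f(p,z_i,0),\qquad \zeta'=-\lambda_i(p).
\]
By (ii), Assumption~\ref{A2} holds with $\zeta_i(0)=0$, and the segment ends at an invasion. By (iii), the lift of $\gamma_{i+1}$ leaves the end of this segment, so it is the unstable branch in (I). It also tends to the beginning of the next segment. Together with $\lambda_{i+1}(A_{i+1})<0$, this gives Assumption~\ref{A4}.

The section $\{\zeta=0\}$ at $A_1$ is transversal to the slow flow, and its return map is $P$. Since the polar coordinates are a diffeomorphism for $\varrho>0$, Theorem~\ref{thmB} gives the result. \qed

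\section{Examples}\label{secex}

\subsection{One Predator and Many Prey}

\begin{proposition}
Let $m\ge2$, $\alpha>1/m$ and $0<d<(m\alpha-1)/(m\alpha+1)$. If $\alpha_1>\dots>\alpha_m$ are sufficiently close to $\alpha$, then \eqref{prey} has an orbitally asymptotically stable relaxation oscillation. Along its singular limit all prey collapse in one jump, and they return in the order $1,\dots,m$.
\end{proposition}

\begin{proof}
Take $y_j=z_j$ and put $u=p/(1+Z)$. An equilibrium of the fast system with nonempty support $J$ satisfies
\[
z_j=\alpha_j-u\quad(j\in J),\qquad p=\psi_J(u):=u\Big(1+\sum_{j\in J}(\alpha_j-u)\Big).
\]
Within its face, the Jacobian matrix is $\mathrm{diag}(z)\big(-\mathrm I+\frac{u}{1+Z}\mathbf 1\mathbf 1^{\mathsf T}\big)$. This matrix is Hurwitz when $\psi_J'(u)>0$. When $\psi_J'(u)=0$, it has a simple eigenvalue $0$ and its other eigenvalues are negative. The fast system is cooperative. So if all components of $\dot z$ have one sign at some time, they keep that sign.

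We check strict inequalities at $\alpha_j=\alpha$; they persist nearby. For full support, $\psi_J$ attains its maximum $p_*=(1+m\alpha)^2/(4m)>\alpha$ at a point $u_*<\alpha$. There $Z=(m\alpha-1)/2$. The bound on $d$ gives $p'>0$ on the attracting branch, up to and including this point. Condition (F) holds with $e=-\mathbf 1$ and $\ell$ a negative multiple of $(1/z_j)_j$. Indeed, the $j$-th components of $D_w^2W(e,e)$ and $D_pW$ are $-2m^2pz_j/(1+Z)^3$ and $-z_j/(1+Z)$.

The orbit leaving the fold is decreasing. For smaller supports $\psi_J<p_*$ on $[0,\alpha]$, so this orbit tends to $z=0$. There $G_j=\alpha_j-p_*<0$ for all $j$.

On $z=0$ we have $p'=-dp$ and $(\zeta^{(j)})'=p-\alpha_j$. Thus $\zeta^{(1)}$ vanishes first, at a value $p_1$ that stays below $\alpha$ as $\alpha_j\to\alpha$. At that moment the other $\zeta^{(j)}$ are small, positive and increasing in $j$. This order persists, because $(\zeta^{(j)}-\zeta^{(l)})'=\alpha_l-\alpha_j$ while both species are absent.

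For $p$ near $p_1$, concavity of $\psi_J$ shows that each support $J$ carries exactly one equilibrium. It attracts within its face, and $G_j=\alpha_j-u$ is bounded below by a positive constant for $j\notin J$. The unstable eigenvector at an invasion is positive. So the outgoing orbit increases, and being bounded it tends to the equilibrium with the enlarged support. Hence species $2,\dots,m$ invade in turn, after short slow segments. The last segment then leads back to the fold.

This verifies Assumptions~\ref{A1}--\ref{A4}. On the last segment the section $\Sigma$ is a point, so Theorem~\ref{thmB}(b) applies.
\end{proof}

\subsection{Sharpness of the Rates}
For van der Pol's equation, $T_\e-T$ has exact order $\e^{2/3}$; see \cite{MR}. For extinctions, consider
\[
\dot\theta=\e,\qquad \dot y=y\big(\tfrac12+\cos\theta-y\big),\qquad \theta\in\R/2\pi\mathbb Z .
\]
The singular orbit has an extinction at $\theta=2\pi/3$, followed by an invasion. Put $\Lambda(\theta)=\theta/2+\sin\theta$. The positive periodic solution satisfies
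\[
\frac1{y(\theta)}=\frac1\e\int_{-\infty}^\theta e^{(\Lambda(s)-\Lambda(\theta))/\e}\,ds .
\]
At $\theta=\pi$, Laplace's method gives
\[
\zeta=-\e\ln y=\Lambda(2\pi/3)-\Lambda(\pi)+\tfrac12\e\ln(1/\e)+O(\e).
\]
So the rate $\e\ln(1/\e)$ is attained, and smoothness in $\e$ can fail when there is an extinction.

\subsection{Complex and Double Leading Eigenvalues}\label{secfail}
One might hope that Theorem~\ref{thmC} holds for an arbitrary matrix $L_i$, with $\lambda_i$ the largest real part of its eigenvalues. It does not. Let $F(p)=6/(6-3p+5p^3)$, which is positive near $[-1,1]$. For $z\in\mathbb C$, consider
\begin{equation}\label{counter}
\dot p=\e F(p)-|z|^2,\qquad \dot z=\big(p/2+\sqrt{-1}\,\omega\big)z,
\end{equation}
where $\omega=1$ or $\omega=\e^2$. At $\e=0$ the leading eigenvalues form a complex pair in the first case. In the second case there is a double real eigenvalue.

With $y=|z|^2$ we get the planar system $\dot p=\e F(p)-y$, $\dot y=py$. Its fast orbits join $(p,0)$ to $(-p,0)$ for $p>0$. Since $\int_{-1}^1p/F(p)\,dp=0$, there is a singular closed orbit with $A_1=-1$ and $B_1=1$. Its return map has
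\[
P'(A_1)=F(1)/F(-1)=1/2 .
\]
By Theorem~\ref{thmB}, the planar system has a stable cycle of period $T_\e/\e$, where $T_\e$ is continuous and tends to $2$. By the landing step in the proof of Theorem~\ref{thmA}, this cycle attracts every orbit that passes near the point $(0,1/2)$ of the jump.

System \eqref{counter} has singular closed orbits over the planar one, with the same contracting map $P$. A periodic orbit near one of them must project to the planar cycle. In one turn, $\arg z$ advances by $\omega T_\e/\e$. This quantity is continuous in $\e$, and as $\e\to0$ it tends either to $\infty$ or to $0$ through positive values. It is therefore an irrational multiple of $2\pi$ for arbitrarily small $\e$. For those $\e$ there is no periodic orbit near the singular orbit. In neither case does the singular orbit admit a relaxation oscillation.

\end{document}
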